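\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cay}{\mathop{\mathrm{Cay}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{A Short Proof of Hamilton-Decomposability\\ for Infinite $4$-Valent Circulant Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bryant, Herke, Maenhaut and Webb proved that the $4$-valent graph $\Cay(\Z,\pm\{a,b\})$ splits into two two-way-infinite Hamilton paths exactly when $a$ and $b$ are odd and coprime. We give a short proof with no induction, no cases and no lists of edges. Take steps $\pm b$ and $+a$ alternately, where $a<b$. If the signs repeat with period $b$ and sum to $2-a$ over a period, then the walk is a Hamilton path, and its complement is its translate by $b$. The same argument gives the two-ended case of a theorem of Erde and Lehner, and leads to short proofs of the known results for the connection sets $\pm\{1,\ldots,k\}$, $\pm\{1,\ldots,k-1,k+1\}$, $\pm\{1,2,4,\ldots,2t\}$ and $\pm\{1,2,c\}$.
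\end{abstract}

\section{Introduction and Notation}

A \textit{Hamilton decomposition} of a graph is a partition of its edges into connected spanning $2$-valent subgraphs, and a graph that has one is \textit{Hamilton-decomposable}. In a finite graph these subgraphs are Hamilton cycles. In an infinite graph they are two-way-infinite paths, which we call \textit{Hamilton paths}.

Alspach's conjecture \cite{A} asserts that connected Cayley graphs of even valency on finite abelian groups are Hamilton-decomposable; Bermond, Favaron and Maheo \cite{BFM} confirmed it for valency $4$. For finitely generated infinite abelian groups, connectedness guarantees one Hamilton path, by a theorem of Nash-Williams \cite{NW}, but parity can prevent a decomposition. Bryant, Herke, Maenhaut and Webb \cite{BHMW} identified this obstruction for the group $\Z$. Their main theorem \cite[Theorem 9]{BHMW} says that there is no other obstruction in valency $4$.

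We know of two earlier proofs of this theorem. The original one assembles a particular path of length $2b$ from forward and backward blocks, whose positions are governed by an auxiliary sequence of residues modulo $b-a$. One must check that the blocks fit together, determine the resulting edge set, and compare it with the edge set of a translate. Erde and Lehner \cite{EL} extended the theorem to all infinite abelian groups. Their proof starts from base cases and inserts two columns at a time into a twisted cylindrical grid, carrying an extra condition called prevalence through the induction. There is also a directed analogue, due to Darijani, Miraftab and Witte Morris \cite{DMW}, which implies the theorem only when $b-a=2$.

Our proof takes from \cite{BHMW} the ideas of alternating the two edge lengths, of using period $2b$, and of translating by $b$. What we add is the observation that no particular path has to be found. Modulo $2b$, the steps $+b$ and $-b$ are the same, so their order is irrelevant and it is enough to count them. The underlying principle, that a Hamilton cycle in a quotient lifts when its steps have a suitable sum, is the standard factor group lemma (see \cite{WG}). Erde and Lehner use it in their base cases, where for circulant graphs they work modulo $b-a$ and obtain the case $b-a=2$. Working modulo $2b$ deals with all $a$ and $b$ at once.

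Section \ref{sec:nec} recalls the necessary conditions and Section \ref{sec:four} proves the main theorem. Section \ref{sec:more}, which is not needed for that proof, applies the same method to other results of \cite{BHMW} and \cite{EL}. No result from the literature is assumed in any of the proofs.

For an abelian group $\Gamma$ and a subset $S=-S$ of $\Gamma\setminus\{0\}$, the graph $\Cay(\Gamma,S)$ has vertex set $\Gamma$ and edges $\{x,x+s\}$ for $x\in\Gamma$ and $s\in S$. It is an \textit{infinite circulant graph} if $\Gamma=\Z$. In that case $S^+$ denotes the set of positive elements of $S$, and the edge $\{x,x+s\}$ has \textit{length} $|s|$. All our connection sets $S$ are finite and non-empty. We write $H+g$ for the image of a subgraph $H$ under the automorphism $x\mapsto x+g$, and $[v_1,\ldots,v_r]$ for the path through $v_1,\ldots,v_r$ in that order.

\section{Necessary Conditions}\label{sec:nec}

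The following lemma and its proof come from \cite{BHMW}, and are included for completeness.

\begin{lemma}\label{lem:nec}
If $\Cay(\Z,S)$ has a Hamilton decomposition, then $\gcd(S)=1$ and the number of even elements of $S^+$ is even.
\end{lemma}

\begin{proof}
The graph is connected, so $\gcd(S)=1$. Exactly $\sum_{s\in S^+}s$ edges join a positive integer to a non-positive one. Since this cut is finite, each of the two tails of a Hamilton path eventually stays on one side of it. Both sides are infinite, so the tails lie on opposite sides, and the path uses an odd number of edges of the cut. There are $|S^+|$ paths in the decomposition, so $\sum_{s\in S^+}(s-1)$ is even.
\end{proof}

\begin{definition}
Following \textup{\cite{BHMW}}, we call $\Cay(\Z,S)$ \textbf{admissible} when $S$ has the two properties in the conclusion of Lemma \ref{lem:nec}.
\end{definition}

Coprime integers cannot both be even, so a $4$-valent graph $\Cay(\Z,\pm\{a,b\})$ is admissible precisely when $a$ and $b$ are odd and coprime.

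\section{Infinite $4$-Valent Circulant Graphs}\label{sec:four}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}\textup{\cite[Theorem 9]{BHMW}}
For integers $0<a<b$, the graph $\Cay(\Z,\pm\{a,b\})$ has a Hamilton decomposition if and only if $a$ and $b$ are odd and coprime.
\end{theorem}

\begin{proof}
Lemma \ref{lem:nec} gives necessity, so let $a$ and $b$ be odd and coprime. Since $2-a$ and $b$ are odd and $|2-a|\le b$, there are signs $\varepsilon_0,\ldots,\varepsilon_{b-1}\in\{1,-1\}$ with sum $2-a$. Extend them to all integer subscripts with period $b$, and define a two-way-infinite walk $H=(\ldots,x_0,y_0,x_1,y_1,\ldots)$ by
\[
x_0=0,\qquad y_j=x_j+\varepsilon_jb,\qquad x_{j+1}=y_j+a .
\]
The steps in one period add up to $(2-a)b+ab=2b$, so $x_{j+b}=x_j+2b$ and $y_{j+b}=y_j+2b$.

Let $C$ be a congruence class modulo $b$. Since $x_j\equiv y_j\equiv ja\pmod b$ and $\gcd(a,b)=1$, exactly one $j\in\{0,\ldots,b-1\}$ has $x_j,y_j\in C$. The terms of the walk that lie in $C$ are therefore
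\[
x_j+2bi\quad\text{and}\quad y_j+2bi\qquad(i\in\Z).
\]
As $x_j$ and $y_j$ differ by $b$, each element of $C$ occurs exactly once. Hence $H$ is a Hamilton path.

For $s\in\{a,b\}$, the vertices $x\in C$ with $\{x,x+s\}\in E(H)$ form one of the two classes modulo $2b$ in $C$: that of $y_j$ if $s=a$, and that of $\min(x_j,y_j)$ if $s=b$. Adding $b$ interchanges the two classes. Thus the Hamilton path $H+b$ consists of exactly the edges that are not in $H$.
\end{proof}

For example, when $a=3$ and $b=5$, any arrangement of two plus signs and three minus signs will do. With $+,+,-,-,-$, one period of $H$ is $[0,5,8,13,16,11,14,9,12,7,10]$. Up to translation, the path constructed in \cite{BHMW} corresponds to one particular arrangement of the signs.

\section{Infinite $2k$-Valent Circulant Graphs}\label{sec:more}

The proof above tiles each coset of $\langle b\rangle$ by pairs of consecutive points. It works equally well with longer tiles and in other abelian groups. We traverse a longer tile by the zigzag familiar from Walecki's construction (see \cite{A2}), which is also used in \cite{BHMW}.

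\begin{lemma}\label{lem:signs}
Let $\Gamma$ be an abelian group generated by $a$ and $b$, where $\langle b\rangle$ is infinite and has finite index $n$, and write $na=\ell b$ with $\ell\in\Z$. Let $t\ge1$, and suppose that $S=\pm\{a,b,2b,\ldots,tb\}$ has $2(t+1)$ elements. If there are signs $\varepsilon_0,\ldots,\varepsilon_{n-1}\in\{1,-1\}$ with
\[
\ell+\lceil t/2\rceil(\varepsilon_0+\cdots+\varepsilon_{n-1})=t+1,
\]
then $\Cay(\Gamma,S)$ is Hamilton-decomposable.
\end{lemma}

\begin{proof}
Let $z_0,\ldots,z_t$ be the first $t+1$ terms of $0,1,-1,2,-2,\ldots$, negated if $t$ is even. They are $t+1$ consecutive integers in some order, with $|z_i-z_{i-1}|=i$ and $z_t=\lceil t/2\rceil$. Extend the signs with period $n$. Put $x_0=0$, and for $j\in\Z$ put
\[
P_j=[x_j,\ x_j+\varepsilon_jz_1b,\ \ldots,\ x_j+\varepsilon_jz_tb],\qquad x_{j+1}=x_j+\varepsilon_jz_tb+a .
\]
Let $H$ be the walk that follows the paths $P_j$ in order, passing from each to the next by a step $a$. The condition on the signs gives $P_{j+n}=P_j+(t+1)b$.

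Let $C$ be a coset of $\langle b\rangle$. Since $P_j$ lies in $ja+\langle b\rangle$, the paths $P_j$ in $C$ are the translates of one of them by the multiples of $(t+1)b$. Their vertex sets partition $C$, so $H$ is a Hamilton path. For each $s\in\{a,b,2b,\ldots,tb\}$, exactly one step $\pm s$ is taken between $x_j$ and $x_{j+1}$. So the vertices $x\in C$ with $\{x,x+s\}\in E(H)$ form a single coset of $\langle(t+1)b\rangle$. Hence every edge lies in exactly one of $H,H+b,\ldots,H+tb$.
\end{proof}

We first take $t=1$. As shown in \cite{EL}, every connected $4$-valent Cayley graph on an infinite abelian group, apart from the square grid, is isomorphic to a graph in the next theorem. The theorem is therefore the two-ended case of Erde and Lehner's result on decompositions into Hamilton paths.

\begin{theorem}\label{thm:EL}\textup{\cite{EL}}
Let $\Gamma$ be the abelian group with generators $a,b$ and the single relation $na=\ell b$, where $0\le\ell\le n$ and $n\ge2$. If $\Cay(\Gamma,\pm\{a,b\})$ is $4$-valent, then it has a Hamilton decomposition if and only if $n+\ell$ is even.
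\end{theorem}

\begin{proof}
If $n+\ell$ is even, then $2-\ell$ is a sum of $n$ signs, and Lemma \ref{lem:signs} applies with $t=1$.

Conversely, define a homomorphism $\varphi:\Gamma\to\Z$ by $\varphi(a)=\ell$ and $\varphi(b)=n$, and consider the cut between $\varphi\le0$ and $\varphi>0$. It has one edge $\{x,x+b\}$ in each of the $n$ cosets of $\langle b\rangle$. If $\ell>0$, it also has one edge $\{x,x+a\}$ in each of the $\ell$ cosets of $\langle a\rangle$. So it has $n+\ell$ edges in all. As in Lemma \ref{lem:nec}, each of the two Hamilton paths uses an odd number of them.
\end{proof}

Next we return to $\Z$ and take $b=2$. Lemma \ref{lem:signs} then handles the even lengths together with one odd length, and Theorem \ref{thm:main} handles the other odd lengths in pairs.

\begin{theorem}\label{thm:oddeven}
Let $S^+=\{1,3,\ldots,2r-1\}\cup\{2,4,\ldots,2t\}$, where $r\ge1$ and $t\ge0$ is even. If $r$ is odd or $2r>t$, then $\Cay(\Z,S)$ is Hamilton-decomposable.
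\end{theorem}

\begin{proof}
It suffices to partition $S^+$ into sets that define Hamilton-decomposable graphs. If $t>0$, the first set is $\{a,2,4,\ldots,2t\}$, where $a=1$ if $r$ is odd and $a=t+1\le 2r-1$ if $r$ is even. Lemma \ref{lem:signs} applies to this set with $b=n=2$ and $\ell=a$, using the signs $+,+$ when $a=1$ and $+,-$ when $a=t+1$.

Only odd lengths remain. If their number is odd, then $1$ is among them, and we set it aside, since $\Cay(\Z,\pm\{1\})$ is itself a Hamilton path. Pair off the rest in increasing order. The members of a pair are odd and differ by $2$ or $4$, so they are coprime and Theorem \ref{thm:main} applies.
\end{proof}

This covers three families that are given separate constructions in \cite{BHMW}.

\begin{theorem}\textup{\cite[Theorems 13--15]{BHMW}}
If $S^+$ is $\{1,2,\ldots,k\}$, $\{1,2,\ldots,k-1,k+1\}$ or $\{1,2,4,6,\ldots,2t\}$, then admissibility is necessary and sufficient for $\Cay(\Z,S)$ to have a Hamilton decomposition.
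\end{theorem}

\begin{proof}
Lemma \ref{lem:nec} gives necessity. If the graph is admissible, then $S^+$ has the form in Theorem \ref{thm:oddeven}, with $t$ even. For the first family, and for the second with $k$ even, we have $r\ge t$ and so $2r>t$. For the second family with $k$ odd, $r=t-1$ is odd. For the third family, $r=1$.
\end{proof}

We finish with a $6$-valent family, whose treatment in \cite{BHMW} takes three cases. Here a single Hamilton path can be removed so as to leave a cylindrical grid.

\begin{theorem}\textup{\cite[Theorem 16]{BHMW}}
For an integer $c\ge3$, the graph $\Cay(\Z,\pm\{1,2,c\})$ has a Hamilton decomposition if and only if $c$ is even.
\end{theorem}

\begin{proof}
Lemma \ref{lem:nec} gives necessity, so let $c$ be even. Consider the cycle and the path
\[
K=(v_0,\ldots,v_{c-1})=(1,3,\ldots,c-1,c,c-2,\ldots,2),\qquad P=[2,3,\ldots,c-1,c+1,c,c+2].
\]
Of the edges $\{x,x+1\}$ with $1\le x\le c$, the cycle $K$ has those with $x\in\{1,c-1\}$ and $P$ has the others. Of the edges $\{x,x+2\}$ with $1\le x\le c$, the cycle $K$ has those with $x\le c-2$ and $P$ has the others. So the translates of $K$ and $P$ by multiples of $c$ partition the edges of lengths $1$ and $2$.

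The translates of $P$ join end to end to form a Hamilton path. The map $(j,i)\mapsto v_j+ic$ is an isomorphism from $\Cay(\Z_c\times\Z,\pm\{(1,0),(0,1)\})$ onto the graph that remains. This graph is Hamilton-decomposable by Theorem \ref{thm:EL} with $n=c$ and $\ell=0$.
\end{proof}

We have nothing to add to the short arguments in \cite{BHMW} for infinite connection sets and for the families related to Buratti's conjecture. The question \cite[Problem 4]{BHMW} of whether admissibility is sufficient in every valency is not settled here.

\end{document}
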